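\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{fact}{Fact}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Pb}{\mathbb P}
\newcommand{\cP}{\mathcal P}
\newcommand{\cG}{\mathcal G}
\newcommand{\cE}{\mathcal E}
\newcommand{\FCR}{\mathrm{FCR}}
\newcommand{\FCP}{\mathrm{FCP}}
\newcommand{\Len}{\mathrm{Len}}
\newcommand{\Opt}{\mathrm{Opt}}
\newcommand{\ind}[1]{\mathbf 1\{#1\}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Phib}{\overline\Phi}

\title{The price of selection in false coverage rate control}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
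An analyst observes $K$ normal estimates, selects a set $S$ of them by an undisclosed rule, and wants intervals with false coverage rate (FCR) at most $\delta$. The BY procedure of Benjamini and Yekutieli and the e-BY procedure of Xu, Wang and Ramdas widen every interval to length at least of order $\sqrt{\log(K/|S|)}$. A Bayesian oracle who knows the empirical distribution of the means can be shorter by an unbounded factor. We determine how much of this gap is necessary. We construct a procedure that controls the FCR in finite samples, for every fixed vector of means and every selection rule, given a bound $\lambda$ on the dependence ($\lambda=1$ covers independence, and $\lambda=K$ is no assumption). When the $k$ most extreme estimates are selected, its average length exceeds that of the oracle, run at any fixed level below $\delta$, by at most a constant times
\[
\frac{\sqrt{\log(eK/(\lambda\wedge k))}}{\log(ek/(\lambda\wedge k))},
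\]
under a bound on the range of the means. A matching lower bound holds for all $K$, $k$ and $\lambda$, even for procedures that know the selection rule. Thus e-BY has the optimal rate under arbitrary dependence. Under independence, however, the price of selection is $\sqrt{\log K}/\log k$, which tends to zero when $k$ is any positive power of $K$. For normally distributed means the same procedure approaches the Bayes length however slowly $k$ grows.
\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

Large studies estimate many effects and report few. Consider a geneticist who has $K$ independent standardized estimates and will follow up the largest $k$. These estimates are biased upwards, and their usual confidence intervals (CIs) cover too rarely. The standard repair widens each CI around its estimate until it reaches back to the truth.

This repair can be very wasteful. Suppose that the true effects look like a standard normal sample. The 95\% posterior interval at an estimate $x$ is then $x/2\pm1.39$, however extreme $x$ is. The widened CI is roughly $x\pm\sqrt{2\log(K/k)}$. Efron \cite{Efron08} used an example of this kind to object that FCR-adjusted intervals are too wide and wrongly centered. On the other hand, the posterior interval needs the right prior, whereas the widened CI is valid whatever the effects are. We ask how close to the Bayes length one can come while keeping the frequentist guarantee.

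We observe $\mathbf X=(X_1,\dots,X_K)$ with $X_i\sim N(\theta_i,1)$, where $\boldsymbol\theta\in\R^K$ is fixed and unknown. A selection rule maps $\mathbf X$ to a set $S\subseteq[K]$. A \emph{procedure} sees $\mathbf X$ and $S$, but not the rule, and reports an interval $C_i$ for each $i\in S$. Its false coverage proportion, false coverage rate and average length are
\[
\FCP=\frac{\sum_{i\in S}\ind{\theta_i\notin C_i}}{|S|\vee1},\qquad
\FCR=\E[\FCP],\qquad
\Len=\frac{\sum_{i\in S}|C_i|}{|S|\vee1}.
\]
The BY procedure \cite{BY05} reports marginal CIs with error level $\delta|S|/K$ under conditions on the dependence and the rule, and divides this level by about $\log K$ otherwise. Xu, Wang and Ramdas \cite{XWR} showed that the level $\delta|S|/K$ always suffices for CIs that invert e-values; this is the e-BY procedure. They also proved that e-BY is admissible among procedures that see only the selected e-CIs. That result leaves open what can be gained from the rest of the data.

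\paragraph{Dependence.} We measure dependence by a single number.

\begin{definition}
For $\lambda\in[1,K]$, let $\cP_\lambda$ be the set of laws of $\mathbf X$, with margins $N(\theta_i,1)$ for some $\boldsymbol\theta\in\R^K$, such that for all measurable $f_1,\dots,f_K\ge0$,
\begin{equation}\label{eq:dep}
\E\prod_{i=1}^Kf_i(X_i)^{1/\lambda}\le\prod_{i=1}^K\bigl(\E f_i(X_i)\bigr)^{1/\lambda}.
\end{equation}
\end{definition}

Independent estimates satisfy \eqref{eq:dep} with $\lambda=1$. By H\"older's inequality, $\cP_\lambda$ allows arbitrary dependence within independent blocks of size at most $\lambda$, and $\cP_K$ allows every joint law. A Gaussian vector satisfies \eqref{eq:dep} if the largest eigenvalue of its correlation matrix is at most $\lambda$ \cite[Theorem 1(i)]{CDP}.

\paragraph{The oracle.} Let $G^*$ be the empirical distribution of $\theta_1,\dots,\theta_K$. Let $\Pi_x$ be the posterior of $\theta$ given $X=x$ when $\theta\sim G^*$ and $X\mid\theta\sim N(\theta,1)$. The oracle reports the shortest intervals whose average posterior miscoverage is at most $\delta'$:
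\[
\Opt(\delta')=\inf\Bigl\{\frac1{|S|}\sum_{i\in S}|J_i|:\ \frac1{|S|}\sum_{i\in S}\Pi_{X_i}(J_i^c)\le\delta'\Bigr\}.
\]
Intervals may be empty or unbounded throughout. The oracle is at least as short as any choice of $(1-\delta')$-credible intervals. We call $(\Len-\Opt(\delta'))_+$ the \emph{excess length}.

\paragraph{Our contributions.} We introduce the \emph{certified Bayes procedure} and show that the optimal excess length has order
\begin{equation}\label{eq:rate}
R(K,k,\lambda)=\frac{\sqrt{\log(eK/(\lambda\wedge k))}}{\log(ek/(\lambda\wedge k))}.
\end{equation}
\begin{enumerate}
\item \emph{Validity needs no prior and no knowledge of the rule.} The procedure has $\FCR\le\delta$ on all of $\cP_\lambda$, for every $K$ and every selection rule (Theorem~\ref{thm:valid}).
\item \emph{Only local selection has to be paid for.} If a fraction $s$ of the estimates in a well-populated window is selected, the procedure can report a slightly widened oracle interval with error level about $\delta s$ (Theorem~\ref{thm:window}). The factor $s$ cannot be removed (Proposition~\ref{prop:fraction}).
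\item \emph{The rate \eqref{eq:rate} is attained and is sharp.} The upper bound covers one- and two-sided selection by data-dependent thresholds (Theorem~\ref{thm:upper}). The lower bound holds for every $(K,k,\lambda)$ and every procedure (Theorem~\ref{thm:lower}).
\item \emph{The procedure can beat the worst-case rate.} For normally distributed means, it approaches the Bayes length as soon as $k\to\infty$ (Theorem~\ref{thm:normal}).
\end{enumerate}
Table~\ref{tab} lists the main regimes.

\begin{table}[h]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|c|c|}
\hline
\textbf{Regime}&\textbf{Length of e-BY}&\textbf{Optimal excess length}\\\hline
$\lambda\ge k$, e.g.\ arbitrary dependence&$\sqrt{\log(eK/k)}$&$\sqrt{\log(eK/k)}$\\\hline
$\lambda=1$, e.g.\ independence&$\sqrt{\log(eK/k)}$&$\sqrt{\log(eK)}/\log(ek)$\\\hline
$\lambda=K^a$, $k=K^b$, $0\le a<b<1$&$\sqrt{\log K}$&$1/\sqrt{\log K}$\\\hline
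\end{tabular}
\caption{Orders of magnitude when the $k$ largest of $K$ estimates are selected.}\label{tab}
\end{table}

\paragraph{Related work.} Posterior inference needs no adjustment for selection when the parameters are drawn from the prior; see \cite{Yek12}. Zhao and Hwang \cite{ZH12} use this to control an FCR averaged over a parametric prior. Conditional intervals \cite{WFB13,WPS22} are frequentist, but require the selection rule. Armstrong, Koles\'ar and Plagborg-M{\o}ller \cite{AKP22} obtain coverage on average over all parameters, without selection. Recent nonparametric empirical Bayes intervals estimate the oracle posterior and have asymptotic coverage under a prior. See Xie \cite{Xie26}, and Han and Zhang \cite{HZ26}, who handle correlated Gaussian errors through an effective sample size.

The closest method to ours is the $F$-localization of Ignatiadis and Wager \cite{IW22}, which bounds a posterior quantity by optimizing over all priors compatible with the data. We borrow this idea and combine it with post hoc error bounds in the style of \cite{GS11,BNR20}. Our analysis uses polynomial approximation and moment matching, as in \cite{LNS99,CL11}. For $k=K$ and $\lambda=1$, \eqref{eq:rate} is a logarithmic rate of the kind familiar from Gaussian deconvolution \cite{Fan91}. To our knowledge, no earlier procedure combines finite-sample FCR control for all means and all rules with convergence to the oracle length, and the rate \eqref{eq:rate} is new.

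\paragraph{Outline.} Section~\ref{sec:cert} constructs simultaneous bounds on the number of miscovered parameters. Section~\ref{sec:proc} defines the procedure and compares it with BY and e-BY. Section~\ref{sec:upper} bounds its length, and Section~\ref{sec:lower} shows that the bound is sharp. Longer proofs are in the appendix.

\section{Miscoverage bounds obtained via e-values}\label{sec:cert}

A \emph{window} is a nonempty interval of possible values of an estimate. For $A\subseteq\R^2$ and a distribution $G$ on $\R$, let
\[
M(A)=\#\{i:(\theta_i,X_i)\in A\},\qquad
\mu_G(A)=K\,\Pb\bigl((\theta,\theta+Z)\in A\bigr),
\]
where $\theta\sim G$ and $Z\sim N(0,1)$ are independent. Put $\mu^*=\mu_{G^*}$, so that $\E M(A)=\mu^*(A)$. For a window $W$, write $N(W)=M(\R\times W)$ and $\mu_G(W)=\mu_G(\R\times W)$. The count $N(W)$ is observed. If the interval $J$ is reported for every estimate in $W$, the number of errors is the unobserved count $M(J^c\times W)$.

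\subsection{A band for all counts}

Taking $f_i(x)=\exp(t\ind{(\theta_i,x)\in A})$ in \eqref{eq:dep} shows that, for each $t\in\R$,
\begin{equation}\label{eq:evalue}
\exp\bigl\{\bigl(tM(A)-(e^t-1)\mu^*(A)\bigr)/\lambda\bigr\}
\end{equation}
is an e-value, that is, a nonnegative variable with mean at most one. These e-values give a band that is narrowest in the tails of the data. For $\eps\in(0,1/2]$, define
\begin{gather*}
D(W)=\#\{i:X_i\ge\inf W\}\wedge\#\{i:X_i\le\sup W\},\qquad d(W)=1+\lfloor D(W)/\lambda\rfloor,\\
\rho(W)^2=16\lambda\log\bigl(4d(W)(d(W)+1)/\eps\bigr).
\end{gather*}

\begin{proposition}\label{prop:band}
Under every law in $\cP_\lambda$, the following event $\cE$ has probability at least $1-\eps$:
\[
\Bigl|\sqrt{M(J^c\times W)}-\sqrt{\mu^*(J^c\times W)}\Bigr|\le\rho(W)
\quad\text{for all intervals $J$ and windows $W$.}
\]
\end{proposition}
The proof is in Appendix~\ref{app:band}.

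\subsection{From the band to a certificate}

\begin{definition}
Let $\cG$ be the set of distributions $G$ such that $|\sqrt{N(W)}-\sqrt{\mu_G(W)}|\le\rho(W)$ for all windows $W$. The \emph{certificate} of an interval $J\ne\R$ on a window $W$ is
\[
U(W,J)=\Bigl(\sup_{G\in\cG}\sqrt{\mu_G(J^c\times W)}+\rho(W)\Bigr)^2,
\]
with $\sup\emptyset=0$. We set $U(W,\R)=0$.
\end{definition}

The certificate depends only on the data. Computing it means maximizing a linear functional of $G$ under linear constraints.

\begin{proposition}\label{prop:cert}
On $\cE$, we have $M(J^c\times W)\le U(W,J)$ for all $J$ and $W$.
\end{proposition}
\begin{proof}
The case $J=\emptyset$ of $\cE$ says that $G^*\in\cG$. The case of general $J$ then gives the claim.
\end{proof}

\section{The certified Bayes procedure}\label{sec:proc}

Where the data are too sparse for a useful certificate, we fall back on e-BY.

\begin{fact}[Xu, Wang and Ramdas \cite{XWR}]\label{fact:eby}
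Suppose that $E_i(\theta_i)$ is an e-value for each $i$. Then the sets $\{\theta:E_i(\theta)<K/(\eps|S|)\}$, $i\in S$, have $\FCR\le\eps$ for every joint law and every selection rule.
\end{fact}

The choice $E_i(\theta)=2^{-1/2}\exp((X_i-\theta)^2/4)$ gives the intervals
\[
C_i^{\mathrm e}=\Bigl(X_i\pm2\sqrt{\log\bigl(\sqrt2K/(\eps|S|)\bigr)}\Bigr).
\]

\begin{definition}\label{def:proc}
Fix $\delta\in(0,1)$ and $\eps\in(0,\delta/2)$. A \emph{report} for $S$ is a finite list of pairs $(W_j,J_j)$, where the $W_j$ are disjoint windows covering $\{X_i:i\in S\}$ and the $J_j$ are intervals. It outputs $C_i=J_j\cap C_i^{\mathrm e}$ for each $i\in S$ with $X_i\in W_j$. The report is \emph{certified} if
\[
\sum_jU(W_j,J_j)\le(\delta-2\eps)|S|.
\]
The \emph{certified Bayes procedure} uses a certified report whose average length is within $1/K$ of the infimum.\footnote{For measurability, restrict finite endpoints to rational numbers and take the first such report in a fixed enumeration. The constructions in our proofs tolerate this rounding. The term $1/K$ is absorbed in all our bounds.}
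\end{definition}

The report $(\R,\R)$ is always certified, so the procedure is well defined.

\begin{theorem}\label{thm:valid}
For every law in $\cP_\lambda$ and every selection rule, any data-dependent choice of a certified report has $\FCR\le\delta$.
\end{theorem}
\begin{proof}
If $\theta_i\notin C_i$, then $\theta_i\notin C_i^{\mathrm e}$ or $(\theta_i,X_i)\in J_j^c\times W_j$ for some $j$. Errors of the first kind contribute at most $\eps$ to the FCR, by Fact~\ref{fact:eby}. On $\cE$ there are at most $(\delta-2\eps)|S|$ errors of the second kind, by Proposition~\ref{prop:cert}. The complement of $\cE$ contributes at most $\eps$.
\end{proof}

\subsection{Comparison with the BY and e-BY procedures}

The key fact about certificates is that they nearly equal what the oracle would compute, uniformly over all $\boldsymbol\theta\in\R^K$. Let $\Pi_W(I)=\mu^*(I\times W)/\mu^*(W)$ be the oracle posterior given that an estimate lies in $W$. Let $J^r$ be the set of points within distance $r$ of $J$, and put
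\[
L=\sqrt{\log(eK/\lambda)}.
\]

\begin{theorem}\label{thm:window}
There is a universal constant $C_0$ such that the following holds on $\cE$. For every $\eta\in(0,1/2]$, every window $W$ of length at most $L$ with $N(W)\ge C_0\rho(W)^2/\eta^4$, and every interval $J$,
\[
U(W,J^r)\le\bigl(\Pi_W(J^c)+\eta\bigr)N(W),\qquad\text{where }
r=\frac{C_0L\log(1/\eta)}{\log\bigl(N(W)/\rho(W)^2\bigr)}.
\]
\end{theorem}

The proof is in Appendix~\ref{app:window}. It starts from a version of the Robbins--Tweedie identity \cite{Robbins56,Efron11}. Write $\varphi$ for the standard normal density and $\Phib=1-\Phi$ for its tail. Since $\varphi(v-\theta)e^{t(\theta-x)}=\varphi(v+t-\theta)e^{t(v-x)+t^2/2}$, we have
\begin{equation}\label{eq:shift}
\int e^{t(\theta-x)}\,\mu_G(d\theta\times W)=\int_{W+t}e^{t(z-x)-t^2/2}\,\mu_G(dz)
\qquad(x,t\in\R).
\end{equation}
Counts in shifted windows therefore reveal exponential moments of the parameters behind $W$. Their accuracy is governed by $N(W)$, however small $N(W)/K$ is. About $\log(N(W)/\rho(W)^2)$ moments can be learned, and they divide a range of order $L$ into about that many resolvable pieces.

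Now take any $S$. Cover the selected estimates by disjoint windows of length at most $L$. Let $s_j$ be the fraction of the estimates in $W_j$ that were selected, and put $\alpha_j=(\delta-2\eps)s_j$. Fix $\gamma\in(0,1/2]$. On $W_j$, take any interval with oracle miscoverage $\Pi_{W_j}(J^c)\le(1-\gamma)\alpha_j$, and widen it as in Theorem~\ref{thm:window} with $\eta=\gamma\alpha_j$. Use $\R$ on windows with too few estimates. On $\cE$ this report is certified.

Thus the marginal CI of BY and e-BY is replaced by a posterior interval, and $|S|/K$ is replaced by $s_j$. Beyond a selection threshold, $s_j=1$. In general the factor $s_j$ is needed, because an unknown rule might have chosen the worst cases in the window.

\begin{proposition}\label{prop:fraction}
Suppose that a procedure has $\FCR\le\delta$ under independence, for every $\boldsymbol\theta$ and every selection rule. Let the $\theta_i$ be i.i.d.\ from a distribution $G$ without atoms, with posterior $\Pi^G_x$, and let the errors be independent. Given $\mathbf X$, select each $i$ independently with probability $s(X_i)$. Then
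\[
\E\Bigl[\frac1{|S|\vee1}\sum_{i\in S}\min\Bigl\{\frac12,\frac{\Pi^G_{X_i}(C_i^c)}{s(X_i)}\Bigr\}\Bigr]\le\delta.
\]
\end{proposition}
\begin{proof}
The variables $V_i=\Pi^G_{X_i}((-\infty,\theta_i])$ are i.i.d.\ uniform and independent of $\mathbf X$. Select $i$ instead when $V_i\wedge(1-V_i)\le s(X_i)/2$. This does not change the law of $(\mathbf X,S)$. For each fixed $\boldsymbol\theta$ it is a selection rule, so the FCR is at most $\delta$. Given $(\mathbf X,S)$, a selected $V_i$ is uniform on $[0,s/2]\cup[1-s/2,1]$, where $s=s(X_i)$. If $C_i$ leaves posterior masses $p_-$ and $p_+$ on its two sides, it misses with probability at least
$\{(p_-\wedge s/2)+(p_+\wedge s/2)\}/s\ge\min\{1/2,(p_-+p_+)/s\}$.
\end{proof}

\section{Certified intervals approach the oracle length}\label{sec:upper}

Call a selection rule a \emph{tail rule} if there are data-dependent thresholds $-\infty\le t_-\le t_+\le\infty$ such that every estimate outside $[t_-,t_+]$ is selected and no estimate in $(t_-,t_+)$ is. Examples are selecting the $k$ largest estimates, the $k$ largest in absolute value, or the discoveries of the Benjamini--Hochberg procedure. Let $\Delta=\max_i\theta_i-\min_i\theta_i$.

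\begin{theorem}\label{thm:upper}
Let $0<\delta'<\delta-2\eps$. There is a constant $C$, depending only on $\delta,\delta',\eps$, such that for all $k\in[K]$, all laws in $\cP_\lambda$ and all tail rules, the certified Bayes procedure satisfies
\[
\E\Bigl[\bigl(\Len-\Opt(\delta')\bigr)_+\ind{|S|\ge k}\Bigr]
\le C\Bigl(R(K,k,\lambda)+\Delta\sqrt{\frac{\lambda\wedge k}k}\Bigr).
\]
\end{theorem}

The proof is in Appendix~\ref{app:upper}. No smoothness or sparsity of $G^*$ is assumed, and the procedure is not told that the rule is a tail rule. Some dependence on $\Delta$ is natural: if the means are very far apart, knowing $G^*$ lets the oracle read off each $\theta_i$ from $X_i$. The second term is at most of the order of the first when $\Delta\le L\sqrt{k/\lambda}/\log(ek/\lambda)$ and $k\ge\lambda$.

Under independence, $R\to0$ exactly when $\log k/\sqrt{\log K}\to\infty$. This is a worst-case requirement. In the example from the introduction, the same procedure needs much less.

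\begin{theorem}\label{thm:normal}
Let the $\theta_i$ be i.i.d.\ $N(0,\tau^2)$ for a fixed $\tau>0$, let the errors be independent, and put $\sigma^2=\tau^2/(1+\tau^2)$. Select the $k$ largest estimates, where $k\to\infty$ and $k/K\to0$. Then the certified Bayes procedure with $\lambda=1$ satisfies
\[
\Len\le2\sigma\,\Phi^{-1}\Bigl(1-\frac{\delta-2\eps}2\Bigr)+o_{\Pb}(1).
\]
\end{theorem}

The proof is in Appendix~\ref{app:normal}. In this model every posterior is normal with variance $\sigma^2$, and $\alpha\mapsto\Phi^{-1}(1-\alpha/2)$ is convex and decreasing on $(0,1]$. By Jensen's inequality, any procedure with $\FCR\le\delta$ has $\E[\Len]\ge2\sigma\Phi^{-1}(1-\delta/2)$, even if it knows the prior. The length in Theorem~\ref{thm:normal} is therefore optimal up to the choice of $\eps$, which may be arbitrarily small. The lengths of BY and e-BY tend to infinity in this setting.

\section{The rate is sharp}\label{sec:lower}

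The lower bound applies to every procedure, including randomized ones, and requires validity for only one known rule. The \emph{top-$k$ rule} selects the $k$ largest estimates, breaking ties by index.

\begin{theorem}\label{thm:lower}
Let $\delta\in(0,1/2)$ and $\delta'\in(0,1)$. There are $c,H>0$, depending only on $\delta,\delta'$, with the following property. Let $k\in[K]$ and $\lambda\in[1,K]$, and suppose that a procedure has $\FCR\le\delta$ on $\cP_\lambda$ for the top-$k$ rule. Then there is a Gaussian law in $\cP_\lambda$ with
\begin{equation}\label{eq:span}
\Delta\le H\sqrt{\log(eK/(\lambda\wedge k))}
\end{equation}
under which
\[
\Pb\bigl(\Opt(\delta')=0\text{ and }\Len\ge c\,R(K,k,\lambda)\bigr)\ge c.
\]
\end{theorem}

The proof is in Appendix~\ref{app:lower}. It builds two indistinguishable configurations. In each, nearly all selected parameters share a single value, and the two values differ by order $R$.

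\begin{corollary}\label{cor:minimax}
Let $0<\delta'<\delta<1/2$, and let $H$ be as in Theorem~\ref{thm:lower}. For the top-$k$ rule, uniformly in $K$, $k$ and $\lambda$,
\[
\inf\ \sup\ \E\bigl(\Len-\Opt(\delta')\bigr)_+\asymp R(K,k,\lambda).
\]
The supremum is over the laws in $\cP_\lambda$ that satisfy \eqref{eq:span}. The infimum may be taken over procedures with $\FCR\le\delta$ on $\cP_\lambda$ either for the top-$k$ rule alone or for all selection rules.
\end{corollary}
\begin{proof}
Combine Theorems~\ref{thm:valid}, \ref{thm:upper} and~\ref{thm:lower}, with $\eps=(\delta-\delta')/4$. Under \eqref{eq:span}, the second term in Theorem~\ref{thm:upper} is at most $2HR$, since $\log(e\kappa)\le2\sqrt\kappa$ for $\kappa\ge1$.
\end{proof}

In particular, protection against all selection rules costs only a constant factor in excess length. When $\lambda\ge k$, the e-BY intervals already have length of order $R$. So under arbitrary dependence, no use of the remaining data improves their worst-case rate.

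\section{Conclusion}

The widening of order $\sqrt{\log(K/k)}$ in FCR-adjusted intervals is unavoidable when the selected estimates may amount to a bounded number of independent observations. Beyond that point, the excess over the Bayes length falls like $1/\log(k/\lambda)$, and it vanishes once $\log(k/\lambda)$ is large compared with $\sqrt{\log(K/\lambda)}$. In that range, Efron's objection can be met without giving up finite-sample validity, fixed parameters or an undisclosed selection rule.

Our results assume normal margins with known variances and a known bound on $\lambda$. We have not optimized constants, and those in the band and in Theorem~\ref{thm:window} are large. We have also not studied fast algorithms or performance at moderate $K$. Theorem~\ref{thm:valid} holds for any valid band and any certified report, so sharper bands and heuristic searches can be used without a new proof of validity.

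\appendix
\section{Proofs}

We use two classical facts from approximation theory. \emph{Jackson's theorem}: an $h$-Lipschitz function on an interval of length $\ell$ is within $Ch\ell/(m+1)$, in supremum norm, of a polynomial of degree at most $m$, where $C$ is universal. \emph{Bernstein's inequality}: a polynomial $p$ of degree at most $m$ satisfies $|p'(u)|\le m(1-u^2)^{-1/2}\sup_{[-1,1]}|p|$ for $|u|<1$.

\subsection{Proof of Proposition~\ref{prop:band}}\label{app:band}

\begin{lemma}\label{lem:strip}
Let $T$ be a fixed window with $\mu^*(T)\le q\lambda$, where $q$ is a positive integer, and let $\eta\in(0,1)$. With probability at least $1-\eta$, for all intervals $J$ and windows $W\subseteq T$,
\[
\Bigl|\sqrt{M(J^c\times W)}-\sqrt{\mu^*(J^c\times W)}\Bigr|\le\sqrt\lambda\Bigl(2+\sqrt{\log(2q^4/\eta)}\Bigr).
\]
\end{lemma}
\begin{proof}
Fix a set $A$ and write $\mu=\mu^*(A)$. Apply Markov's inequality to \eqref{eq:evalue} with $e^t=\sqrt{a/\mu}$, and use $\log y\le y-1$. This gives
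\begin{equation}\label{eq:chernoff}
\Pb(M(A)\ge a)\le e^{-(\sqrt a-\sqrt\mu)^2/\lambda}\ \ (a\ge\mu),\qquad
\Pb(M(A)\le a)\le e^{-(\sqrt a-\sqrt\mu)^2/\lambda}\ \ (0\le a\le\mu).
\end{equation}
The cases $a=0$ and $\mu=0$ follow by taking limits in $t$.

Intersect all sets with $\R\times T$. Each $J^c\times W$ has the form $(A_1\cup A_2)\cap A_3\cap A_4$, where each $A_j$ belongs to one of four chains: the left or right half-lines in the first or second coordinate, including $\emptyset$ and $\R$. Split each chain into $q$ groups, the $l$th containing sets with $\mu^*$-mass in $[(l-1)\lambda,l\lambda]$. The intersection and union of a group are monotone limits of its members, so their masses differ by at most $\lambda$. Hence there are at most $q^4$ pairs $A^-\subseteq A^+$, with $\mu^*(A^+\setminus A^-)\le4\lambda$, such that each $J^c\times W$ lies between the members of a pair.

Put $u=\log(2q^4/\eta)$. By \eqref{eq:chernoff} and a union bound, with probability at least $1-\eta$ all pairs satisfy $\sqrt{M(A^+)}\le\sqrt{\mu^*(A^+)}+\sqrt{\lambda u}$ and $\sqrt{M(A^-)}\ge\sqrt{\mu^*(A^-)}-\sqrt{\lambda u}$. Since $\sqrt{\mu^*(A^+)}-\sqrt{\mu^*(A^-)}\le2\sqrt\lambda$, the lemma follows.
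\end{proof}

For an integer $d\ge1$, put $\eta_d=\eps/(4d(d+1))$ and $q_d=\lfloor1/\eta_d\rfloor\ge16d$. Let $T_d$ be the closed upper half-line, possibly $\R$, with $\mu^*(T_d)=K\wedge q_d\lambda$. If $T_d\ne\R$, then \eqref{eq:chernoff} gives
\[
\Pb(N(T_d)<\lambda d)\le e^{-9q_d/16}\le1/(q_d+1)\le\eta_d.
\]
Exclude these events, and those on which Lemma~\ref{lem:strip} fails for $(T_d,q_d,\eta_d)$. Do the same for lower half-lines. The excluded probability is at most $4\sum_d\eta_d=\eps$.

Take a window $W$ and let $d=d(W)$. By symmetry, assume that $D(W)=\#\{i:X_i\ge\inf W\}$. This count is less than $\lambda d$, so $W\subseteq T_d$. Finally, $\eta_d\le1/16$ implies $2+\sqrt{\log(2/\eta_d^5)}\le4\sqrt{\log(1/\eta_d)}$. The bound in Lemma~\ref{lem:strip} is therefore at most $\rho(W)$.\qed

\subsection{Proof of Theorem~\ref{thm:window}}\label{app:window}

We prove a deterministic statement that will also be used for Theorem~\ref{thm:upper}.

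\begin{lemma}\label{lem:stable}
There is a universal $C_0$ with the following property. Let $W$ be a window of length at most $L$, and let $\eta\in(0,1/2]$. Suppose that a number $\bar\rho$ satisfies
\[
\rho(V)\le\bar\rho\quad\text{and}\quad\bigl|\sqrt{N(V)}-\sqrt{\mu^*(V)}\bigr|\le\bar\rho,
\]
either for all windows $V\subseteq[\inf W,\infty)$ or for all windows $V\subseteq(-\infty,\sup W]$. If $N(W)\ge C_0\bar\rho^2/\eta^4$, then for every interval $J$,
\[
U(W,J^r)\le(\Pi_W(J^c)+\eta)N(W),\qquad r=\frac{C_0L\log(1/\eta)}{\log(N(W)/\bar\rho^2)}.
\]
\end{lemma}

Theorem~\ref{thm:window} is the case $\bar\rho=\rho(W)$. Indeed, if $D(W)=\#\{i:X_i\ge\inf W\}$, then every $V\subseteq[\inf W,\infty)$ has $D(V)\le D(W)$, so both conditions hold on $\cE$. The other case is symmetric.

\begin{proof}[Proof of Lemma~\ref{lem:stable}]
By reflection, assume the first alternative. Put
\[
x=\inf W,\quad n=\mu^*(W),\quad\zeta=(4\bar\rho^2/n)^{1/4},\quad m=\lfloor0.4\log(1/\zeta)\rfloor,\quad y(\theta)=e^{(\theta-x)/(4L)}.
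\]
Recall that $\bar\rho^2\ge\lambda$ and $n\le K$. If $C_0$ is large, then $n\ge N(W)/4$, and so
\[
\zeta\le2C_0^{-1/4}\eta,\qquad\lambda\le\zeta^4n,\qquad9^m\le1/\zeta,\qquad\tfrac1{20}\log(N(W)/\bar\rho^2)\le m\le L^2.
\]
Fix $G\in\cG$; if there is none, then $U(W,J^r)\le\bar\rho^2$ and we are done. For windows $V\subseteq[x,\infty)$,
\begin{equation}\label{eq:close}
\bigl|\sqrt{\mu_G(V)}-\sqrt{\mu^*(V)}\bigr|\le2\bar\rho=\zeta^2\sqrt n.
\end{equation}
Let $\nu(d\theta)=\mu_G(d\theta\times W)$ and $\nu^*(d\theta)=\mu^*(d\theta\times W)$. Then $\nu^*(\R)=n$ and $\nu(\R)\le4n$.

\emph{Step 1: truncation.} Let $I=[x-4L,x+4L]$. If $u=|\theta-x|>4L$, then
\[
\Pb(\theta+Z\in W)\le e^{-(u-L)^2/2}\le e^{-9u^2/32},\qquad(1\vee y(\theta))^m\le e^{Lu/4}\le e^{u^2/16}.
\]
The product is at most $e^{-7L^2/2}\le\lambda/K$. Therefore
\begin{equation}\label{eq:trunc}
\int_{I^c}(1\vee y)^m\,d\nu\le\lambda,\qquad\int_{I^c}(1\vee y)^m\,d\nu^*\le\lambda.
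\end{equation}

\emph{Step 2: moments.} For an integer $0\le j\le m$, take $t=j/(4L)$ in \eqref{eq:shift}. The left side is $\int y^j\,d\nu$. The weight on the right is nondecreasing on $W+t$, and lies between $1$ and $e^{tL+t^2/2}\le e^j$. The same identity for $G^*$, together with \eqref{eq:trunc}, gives
\[
\mu^*(W+t)\le\int y^j\,d\nu^*\le e^jn+\lambda\le2e^jn.
\]
By \eqref{eq:close}, every window $V\subseteq W+t$ thus has $|\mu_G(V)-\mu^*(V)|\le4e^{j/2}\zeta^2n$. The nonempty superlevel sets of the weight are such windows. Integrating over the levels yields
\begin{equation}\label{eq:moments}
\Bigl|\int y^j\,d(\nu-\nu^*)\Bigr|\le4e^{3j/2}\zeta^2n.
\end{equation}

\emph{Step 3: polynomials.} For $p(y)=\sum_jc_jy^j$, define $\|p\|=\sum_j|c_j|e^{3j/2}$. This norm is submultiplicative, and $\|2y/e-1\|=1+2\sqrt e<4.3$. The recursion $T_{l+1}(v)=2vT_l(v)-T_{l-1}(v)$ for Chebyshev polynomials then gives $\|T_l(2y/e-1)\|\le9^l$. Suppose that $p$ has degree at most $m$ and $|p|\le1$ on $[0,e]$. Its Chebyshev coefficients are at most $2$ in absolute value, so $\|p\|\le3\cdot9^m\le3/\zeta$. Also $|p(y)|\le\|p\|(1\vee y)^m$ for $y\ge0$. By \eqref{eq:trunc} and \eqref{eq:moments},
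\begin{equation}\label{eq:poly}
\Bigl|\int_Ip(y)\,d(\nu-\nu^*)\Bigr|\le\frac3\zeta(4\zeta^2n+2\lambda)\le18\zeta n.
\end{equation}

\emph{Step 4: approximating the error indicator.} We use Jackson's theorem followed by amplification, as in \cite{DGJSV}. Regard $g=1\wedge(\operatorname{dist}(\theta,J)/r)$, for $\theta\in I$, as a function of $y\in[1/e,e]$, with $g=1$ if $J=\emptyset$. Extend it continuously by a constant to $[0,e]$. It is $(4eL/r)$-Lipschitz. So some polynomial $q$ of degree at most $CL/r$ is within $1/6$ of $1/6+2g/3$ on $[0,e]$. It takes values in $[0,1]$, is at most $1/3$ where $g=0$, and is at least $2/3$ where $g=1$.

Let $l=\lceil18\log(10/\eta)\rceil$ and $p(y)=\Pb(\mathrm{Bin}(l,q(y))>l/2)$. This is a polynomial of degree at most $ClL/r$, which is at most $m$ when $C_0$ is large. It takes values in $[0,1]$ on $[0,e]$. By Hoeffding's inequality, $p(y(\theta))\le\eta/10$ on $I\cap J$ and $p(y(\theta))\ge1-\eta/10$ on $I\setminus J^r$. Using \eqref{eq:trunc} and \eqref{eq:poly},
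\[
\nu((J^r)^c)\le\lambda+\frac{4\eta n}{10}+\int_Ip(y)\,d\nu
\le\Bigl(\Pi_W(J^c)+\frac\eta2+19\zeta\Bigr)n.
\]
This holds for every $G\in\cG$. Both $\rho(W)$ and $|\sqrt n-\sqrt{N(W)}|$ are at most $\zeta^2\sqrt n/2$. Hence $U(W,J^r)\le(\Pi_W(J^c)+\eta/2+C\zeta)N(W)$ for a universal $C$. Finally, $C\zeta\le\eta/2$ when $C_0$ is large.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:upper}}\label{app:upper}

In this proof constants depend only on $\delta,\delta',\eps$. Put $\kappa=k/(\lambda\wedge k)$ and $\eta=(\delta-2\eps-\delta')/2$, and let $\kappa_0$ be a large constant. When $|S|\ge k$, each $C_i^{\mathrm e}$ has length at most $C\sqrt{\log(eK/k)}$. This proves the theorem if $\kappa\le\kappa_0$. Assume from now on that $\kappa>\kappa_0$. Then $\kappa=k/\lambda$, $R=L/\log(e\kappa)$, and $|C_i^{\mathrm e}|\le CL$.

We will find an event of probability at least $1-2/\kappa$ on which
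\begin{equation}\label{eq:pathwise}
k\le|S|<2k\quad\Longrightarrow\quad\Len\le\Opt(\delta')+C\Bigl(\frac L{\log\kappa}+\frac\Delta{\sqrt\kappa}\Bigr).
\end{equation}
This suffices. Apply it with each $2^jk\le K$, $j\ge0$, in place of $k$. The bound decreases in $j$, the failure probabilities sum to at most $4/\kappa$, and the failures contribute at most $CL/\kappa$ to the expectation.

\emph{Step 1: windows.} Let $T^+$ and $T^-$ be the upper and lower half-lines with $\mu^*$-mass $(K/2)\wedge3k$. This mass is at least $k/2$. Cut each half-line into $\lceil\sqrt\kappa\rceil$ windows of equal mass. Almost surely no estimate falls on an endpoint. Apply Lemma~\ref{lem:strip} to each of $T^\pm$, with $q=\lceil3\kappa\rceil$ and failure probability $1/\kappa$, and work on the event that both conclusions hold.

On this event, $|\sqrt{N(V)}-\sqrt{\mu^*(V)}|\le C\sqrt{\lambda\log\kappa}$ for all windows $V\subseteq T^\pm$. For large $\kappa_0$ this gives $N(T^\pm)\le4k$, and so $\rho(V)\le C\sqrt{\lambda\log\kappa}$ for these $V$ as well. It also gives $N(W)\asymp k/\sqrt\kappa=\lambda\sqrt\kappa$ for each of our windows. Thus Lemma~\ref{lem:stable} applies to each of them that has length at most $L$, with $\bar\rho=C\sqrt{\lambda\log\kappa}$ and $N(W)/\bar\rho^2\ge\kappa^{1/3}$. Since $U(W,J)$ decreases in $J$, we may use the common radius $r=CL/\log\kappa$.

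Suppose that $k\le|S|<2k$. Either $T^+\cup T^-=\R$, or $N(T^\pm)\ge2k>|S|$. In the second case, a selected estimate outside $T^+\cup T^-$ would force a tail rule to select every estimate in $T^+$ or every estimate in $T^-$, which is impossible. So our windows cover the selected estimates. Discard the windows that contain none.

Call a remaining window \emph{exceptional} if it contains an unselected estimate or has length greater than $L$, and \emph{ordinary} otherwise. A window of the first kind contains $t_-$ or $t_+$, so there are at most two. The $\mu^*$-mass outside $[\min_i\theta_i-2L,\max_i\theta_i+2L]$ is at most $Ke^{-2L^2}\le\lambda$, so every window meets this interval. Hence there are at most $\Delta/L+6$ windows of the second kind.

\emph{Step 2: from points to windows.} The posteriors $\Pi_x$ have monotone likelihood ratio in $x$, so they increase stochastically. Let $\bar\theta(x)$ be the mean of $\Pi_x$. For an ordinary window put $v_W=\bar\theta(\sup W)-\bar\theta(\inf W)$, so that $\sum_Wv_W\le\Delta$. For $x,x'\in W$, the quantile coupling of $\Pi_x$ and $\Pi_{x'}$ has expected distance $|\bar\theta(x)-\bar\theta(x')|\le v_W$. Since $\Pi_W$ is a mixture of the $\Pi_{x'}$, Markov's inequality gives
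\[
\Pi_W\bigl((J^{v_W/\eta})^c\bigr)\le\Pi_x(J^c)+\eta\qquad(x\in W).
\]
Let $(J_i)_{i\in S}$ be bounded intervals that are feasible for $\Opt(\delta')$, and put $\beta_i=\Pi_{X_i}(J_i^c)$. By Lemma~\ref{lem:stable}, whenever $X_i$ lies in an ordinary window $W$,
\begin{equation}\label{eq:rep}
U\bigl(W,J_i^{\,r+v_W/\eta}\bigr)\le(\beta_i+2\eta)N(W).
\end{equation}

\emph{Step 3: one interval per window.} For each ordinary $W$, let $p_W$ be a probability vector on $\{i:X_i\in W\}\subseteq S$. Consider the linear program
\[
\text{minimize }\sum_{W,i}N(W)p_{W,i}|J_i|\quad\text{subject to}\quad\sum_{W,i}N(W)p_{W,i}\beta_i\le\delta'|S|.
\]
The uniform vectors are feasible, with value at most $\sum_{i\in S}|J_i|$. Apart from nonnegativity, there is one constraint per window and one further constraint. So at an optimal vertex all but at most one of the $p_W$ are point masses. If one is not, declare its window exceptional.

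On each ordinary window, report the interval in \eqref{eq:rep} for the index chosen by $p_W$. On each exceptional window, report $\R$. The certificates sum to at most $(\delta'+2\eta)|S|=(\delta-2\eps)|S|$, so this report is certified. Its total length is at most
\[
\sum_{i\in S}|J_i|+2r|S|+\frac{Ck}{\sqrt\kappa}\sum_W\frac{2v_W}\eta+\Bigl(\frac\Delta L+9\Bigr)\frac{Ck}{\sqrt\kappa}\,CL.
\]
Dividing by $|S|\ge k$ and taking the infimum over $(J_i)$ proves \eqref{eq:pathwise}.\qed

\subsection{Proof of Theorem~\ref{thm:normal}}\label{app:normal}

Let $G_0=N(0,\tau^2)$ and $\mu_0=\mu_{G_0}$. The pairs $(\theta_i,X_i)$ are i.i.d., so \eqref{eq:evalue} is an e-value with $\mu_0$ in place of $\mu^*$ and $\lambda=1$. The proof of Proposition~\ref{prop:band} therefore applies to $\mu_0$. Work on its event with $1/k$ in place of $\eps$, whose probability tends to one. All estimates below are uniform on this event and over $G\in\cG$.

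Fix $\eta>0$ and choose $T=[x,\infty)$ with $\mu_0(T)=(1+\eta)k$. Then $x\to\infty$. For $t\in[-1,0]$, put $n_t=\mu_0(T+t)\ge k$. The band gives $N(T+t)=(1+o(1))n_t$. In particular, $T$ contains the selected estimates for large $k$. Moreover, the band radii at both levels $\eps$ and $1/k$ are $O(\sqrt{\log n_t})$ for all windows $V\subseteq T+t$. It follows that
\[
\sup_{V\subseteq T+t}|\mu_G(V)-\mu_0(V)|=O\bigl(\sqrt{n_t\log n_t}\bigr)=o(n_t).
\]
Use \eqref{eq:shift} with $W=T$. The weight is nonincreasing on $T+t$ and at most $e^{1/2}$. It is at least $e^{-1}$ on $[x+t,x+t+1]$, which has $\mu_0$-mass $(1-o(1))n_t$. Integrating over its level sets gives
\begin{equation}\label{eq:mgf}
\int e^{t\theta}\mu_G(d\theta\times T)=(1+o(1))\int e^{t\theta}\mu_0(d\theta\times T),\qquad-1\le t\le0.
\end{equation}

Under $G_0$ we have $\theta=\sigma^2X+\sigma Z'$, with $Z'$ standard normal and independent of $X$. Given $X\in T$, the nonnegative overshoot $X-x$ tends to zero in probability. Let $Q_G$ be the law of $\theta-\sigma^2x$ under $\mu_G(d\theta\times T)/\mu_G(T)$. By \eqref{eq:mgf}, along any sequence of choices $G\in\cG$, the moment generating function of $Q_G$ tends to $e^{\sigma^2t^2/2}$ on $[-1,0]$.

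This implies that $Q_G\to N(0,\sigma^2)$ weakly. Indeed, the normalized laws $e^{-u/2}Q_G(du)$ have moment generating functions that converge near zero, so they converge weakly. Removing the tilt gives vague convergence of $Q_G$ to $N(0,\sigma^2)$, which is a probability measure.

Take $z>\Phi^{-1}(1-(\delta-2\eps)/2)$ and $J=[\sigma^2x-\sigma z,\sigma^2x+\sigma z]$. Then
\[
U(T,J)\le(1+\eta)k\bigl(2\Phib(z)+o(1)\bigr).
\]
For small $\eta$ and large $k$, the report $(T,J)$ is certified. Its average length is at most $2\sigma z$, and $z$ was arbitrary.\qed

\subsection{Proof of Theorem~\ref{thm:lower}}\label{app:lower}

We first match moments with two measures that are nearly point masses.

\begin{lemma}\label{lem:match}
For each integer $m\ge1$ and $\beta\in(0,1)$, there are probability measures $\pi_0,\pi_1$ on $[-1,1]$ with the same first $m$ moments, such that $\pi_0(\{0\})\ge1-\beta$ and $\pi_1(\{\beta/m\})\ge1-\beta$.
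\end{lemma}
\begin{proof}
By Bernstein's inequality, the functional $p\mapsto p(\beta/m)-p(0)$ has norm at most $m\arcsin(\beta/m)\le2\beta$ on the polynomials of degree at most $m$ in $C[-1,1]$. By the Hahn--Banach and Riesz theorems, it is represented by a signed measure $\omega$ of total variation norm at most $2\beta$. Taking $p=1$ shows that $\omega^+$ and $\omega^-$ have the same mass, which is at most $\beta$. Add a unit mass at $0$ to $\omega^+$, add a unit mass at $\beta/m$ to $\omega^-$, and normalize.
\end{proof}

\begin{lemma}\label{lem:priors}
For each $\xi\in(0,1)$ there are $c,C>0$ with the following property. For all $1\le k\le K$ there are an upper half-line $T$, numbers $a_0,a_1$ with
\[
|a_0-a_1|\ge c\sqrt{\log(eK)}/\log(ek),
\]
and two priors on vectors $\boldsymbol\theta$ with $\Delta\le C\sqrt{\log(eK)}$, such that, with independent errors:
\begin{enumerate}
\item[(i)] the two marginal laws of $\mathbf X$ are within $\xi$ in total variation;
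\item[(ii)] under prior $\ell\in\{0,1\}$, $\Pb_\ell(N(T)<k)\le\xi$ and $\E_\ell M(\{a_\ell\}^c\times T)\le\xi k$.
\end{enumerate}
\end{lemma}
\begin{proof}
Constants depend only on $\xi$. Let $K_0$ be a large constant.

\emph{Case 1: $k\ge\sqrt K$ or $K\le K_0$.} Here a gap of order $1/\sqrt{\log(eK)}$ suffices. Put $A^2=2\log(eK/\xi)$, and apply Lemma~\ref{lem:match} with $m=\lceil5A^2\rceil$ and $\beta=\xi/2$. Under prior $\ell$, let $\theta_1/A,\dots,\theta_k/A$ be i.i.d.\ from $\pi_\ell$, and let the other means equal $-3A$. Take $T=[-2A,\infty)$, $a_0=0$ and $a_1=A\beta/m\ge\beta/(6A)$. Since $K\Phib(A)\le\xi/2$, property (ii) holds.

Let $f_\ell$ be the marginal density of $X_1$. Expanding $f_\ell/\varphi$ in Hermite polynomials gives
\[
\int\frac{(f_0-f_1)^2}\varphi=\sum_{j>m}\frac{A^{2j}}{j!}\Bigl(\int u^j\,d(\pi_0-\pi_1)\Bigr)^2\le4\cdot2^{-m}e^{2A^2}.
\]
By the Cauchy--Schwarz inequality, $f_0$ and $f_1$ are within $2^{-m/2}e^{A^2}\le e^{-A^2/2}\le\xi/K$ in total variation. This proves (i).

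\emph{Case 2: $k<\sqrt K$ and $K>K_0$.} We hide the matched measures in the tail of a large null component, as in sparse mixture detection \cite{Ingster97}. Define $A$ by $K\Phib(4A)=\xi/2$, so that $4A\sim\sqrt{2\log K}$. Put
\[
n=8k/\xi,\qquad\beta=\xi^2/32,\qquad a(u)=A(1+u/8)\quad(|u|\le1).
\]
Let $m$ be the least positive integer with $24\cdot4^{-m}n^2\le\xi^3$, so that $m\le C\log(ek)$. Take $\pi_0,\pi_1$ from Lemma~\ref{lem:match}. Let $\Gamma_\ell$ be the image under $u\mapsto-a(u)$ of the measure
\[
\frac{nA}{K\varphi(a(u))}\,\pi_\ell(du).
\]
Its total mass $h_\ell$ is at most $nK^{-1+(9/32)^2+o(1)}$, which is at most $1/2$ for large $K_0$. Under prior $\ell$, let the $\theta_i$ be i.i.d.\ from $\Gamma_\ell$ plus a mass $1-h_\ell$ at $-4A$. Take $T=[0,\infty)$, $a_0=-a(0)$ and $a_1=-a(\beta/m)$. The gap $A\beta/(8m)$ has the required order.

By Mills' ratio, $A\Phib(a(u))/\varphi(a(u))\in[1/2,2]$ for large $K_0$. So $N(T)$ is binomial with mean at least $n/2=4k/\xi$, and Chebyshev's inequality gives $\Pb_\ell(N(T)<k)\le\xi$. Also $\E_\ell M(\{a_\ell\}^c\times T)\le2n\beta+\xi/2\le\xi k$. This proves (ii).

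The marginal density of $X_i$ is $f_\ell(x)=g_\ell(x)+(1-h_\ell)\varphi(x+4A)$, where
\[
Kg_\ell(x)=nAe^{-x^2/2-Ax}\int e^{-Axu/8}\,\pi_\ell(du).
\]
Since the first $m$ moments agree,
\[
K|g_0(x)-g_1(x)|\le2nAe^{-x^2/2-Ax}\sum_{j>m}\frac{(A|x|/8)^j}{j!}\le2^{-m}nAe^{-x^2/2-Ax+A|x|/4}.
\]
For $x\ge0$, we have $Kf_0(x)\ge Kg_0(x)\ge nAe^{-x^2/2-9Ax/8}$. For $x<0$, the inequality $\varphi(4A)\ge4A\Phib(4A)$ gives $Kf_0(x)\ge K\varphi(x+4A)/2\ge\xi Ae^{-x^2/2+4A|x|}$. Hence $I=\int(g_0-g_1)^2/f_0$ satisfies
\[
KI\le4^{-m}\Bigl(nA\int_0^\infty e^{-3Ax/8}dx+\frac{n^2A}\xi\int_0^\infty e^{-3Ax/2}dx\Bigr)\le\frac{4\cdot4^{-m}n^2}\xi.
\]
Now $(h_0-h_1)^2=(\int(g_0-g_1))^2\le I$ and $\int\varphi(x+4A)^2/f_0(x)\,dx\le2$. Therefore $\chi^2(f_1\|f_0)\le6I\le\xi^2/K$. The Kullback--Leibler divergence between the two laws of $\mathbf X$ is then at most $\xi^2$, and Pinsker's inequality proves (i).
\end{proof}

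We now prove the theorem. Let $\xi$ be a small constant, chosen below, and put
\[
b=\lfloor\lambda\wedge k\rfloor,\qquad K'=\lceil K/b\rceil,\qquad k'=K'\wedge(\lceil k/b\rceil+1).
\]
Partition $[K]$ into $K'$ blocks, all of size $b$ except possibly one smaller block. Apply Lemma~\ref{lem:priors} to $(K',k')$, and copy the $j$th pair of parameter and estimate to every coordinate of the $j$th block. Given $\boldsymbol\theta$, the resulting vector is Gaussian, and its covariance has largest eigenvalue $b\le\lambda$. So its law is in $\cP_\lambda$. We have
\[
K/(\lambda\wedge k)\le K'\le3K/(\lambda\wedge k),\qquad k'\le3k/b\le6k/(\lambda\wedge k).
\]
Thus \eqref{eq:span} holds and $|a_0-a_1|\ge cR(K,k,\lambda)$. Any $k'$ blocks contain at least $k$ coordinates. In the model with $K$ coordinates we therefore have
\begin{equation}\label{eq:blocks}
\Pb_\ell(N(T)<k)\le\xi,\qquad\E_\ell M(\{a_\ell\}^c\times T)\le3\xi k.
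\end{equation}
When $N(T)\ge k$, all selected estimates lie in $T$.

Let $F_\ell$ be the fraction of reported intervals that exclude $a_\ell$. Then
\[
F_\ell\le\FCP+\ind{N(T)<k}+M(\{a_\ell\}^c\times T)/k.
\]
Validity and \eqref{eq:blocks} give $\E_\ell F_\ell\le\delta+4\xi$. The variable $F_1\in[0,1]$ depends only on $\mathbf X$ and the randomization of the procedure, so property (i) gives $\E_0F_1\le\delta+5\xi$. Let $F\ge1-F_0-F_1$ be the fraction of intervals that contain both $a_0$ and $a_1$, and put $h=(1-2\delta)/4$. Then
\[
\Pb_0(F\ge h)\ge\E_0F-h\ge3h-9\xi.
\]
On the event $F\ge h$, we have $\Len\ge h|a_0-a_1|$.

It remains to treat the oracle. Given $\boldsymbol\theta$, Bayes' formula shows that
\[
\E\Bigl[\sum_{i:X_i\in T}\Pi_{X_i}(\{a_0\}^c)\Bigm|\boldsymbol\theta\Bigr]=\mu^*(\{a_0\}^c\times T)=\E\bigl[M(\{a_0\}^c\times T)\bigm|\boldsymbol\theta\bigr].
\]
By \eqref{eq:blocks} and Markov's inequality, the choice $J_i=\{a_0\}$ is feasible for $\Opt(\delta')$ with $\Pb_0$-probability at least $1-\xi-3\xi/\delta'$. Choose $\xi$ so that $10\xi+3\xi/\delta'\le2h$. Then
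\[
\Pb_0\bigl(\Opt(\delta')=0\text{ and }\Len\ge h|a_0-a_1|\bigr)\ge h.
\]
Since $\Pb_0$ is a mixture over $\boldsymbol\theta$, the same inequality holds for some fixed $\boldsymbol\theta$ that satisfies \eqref{eq:span}.\qed

\end{document}
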